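\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title{Unstable manifolds of inflatable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Andersson asserts that, on an inflatable ergodic component of a
non-uniformly Anosov diffeomorphism, almost every unstable manifold has infinite
essential span, and infinite span if its dimension is at most two. We give a
short argument based on the Borel--Cantelli lemma and Poincar\'e recurrence. It
proves the theorem in dimensions one and two. In higher dimensions it always
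gives perforated disks of uniform size, and it gives infinite essential span
under a local integrability condition, which is also necessary. We do not prove
that this condition is automatic, and we explain why the original argument
appears to leave the same point open.
\end{abstract}

\section{Introduction}

Hopf's argument for ergodicity needs stable and unstable manifolds that are
large enough to meet. Anosov diffeomorphisms have such manifolds at every point.
Under non-uniform hyperbolicity, Pesin theory \cite{P76,P77} provides them almost
everywhere, but with no lower bound on their size.

Following Tahzibi's stably ergodic examples without partial hyperbolicity
\cite{T}, Andersson \cite{A} proposed to obtain large unstable manifolds from
\emph{inflatability}: along the central unstable bundle, the typical growth of
volume should exceed the maximal growth of codimension one volume. An iterated
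unstable disk then outgrows its boundary. His main technical result
\cite[Theorem 2.8]{A} concludes that almost every unstable manifold contains
arbitrarily large disks, up to holes of measure zero, and that there are no holes
in dimension at most two. Other criteria for stable ergodicity of dominated
systems \cite{O}, and other sources of long unstable manifolds \cite{LuY}, have
appeared since. We know of no second proof of Andersson's theorem.

The proof in \cite{A} builds a special disintegration of volume, averages the
amount of boundary seen from a point, and uses Jensen's inequality to find a full
measure set of points that see little of it. We replace these steps by the
following remark.

\begin{obs}
To show that a set has measure zero, it suffices to show that its volume inside
the iterates of an unstable disk grows no faster than the boundary is allowed to.
Borel--Cantelli then says that typical orbits visit the set finitely often, and
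recurrence does the rest.
\end{obs}

We apply this to sets of points from which one can leave the unstable manifold
along a path tangent to the central unstable bundle.

\subsection*{We prove:}

For almost every point of a $cu$-inflatable ergodic component:
\begin{itemize}
\item In any dimension, the unstable manifold contains a perforated disk of
uniform size around almost every one of its points.
\item If $\dim E^{cu}\le 2$, the unstable manifold has infinite span.
\item If $E^{cu}$ has integral disks of uniform size through almost every point of
the component, the unstable manifold has infinite essential span. This covers
integrable bundles and the toral examples of \cite{A}.
\end{itemize}

\subsection*{We do not prove:}

When $\dim E^{cu}\ge3$, the statement in \cite{A} has no integrability
hypothesis, so \emph{in that case our result falls short of it}. What is missing
is a proof that the unstable manifold cannot branch around a hole of codimension
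two. The argument in \cite{A} uses this without proof; see
Section~\ref{sec:role}. We do not know whether such branching can occur.

\subsection*{Sources of the ideas}

The comparison of a disk with its boundary is Andersson's. Borel--Cantelli
estimates near a boundary are a standard tool for systems with singularities
\cite{KS}. Working along almost every line recalls the construction of inverse
branches by Briend and Duval \cite{BD}. Our treatment of dimension two is in the
spirit of Ahlfors' theory of covering surfaces \cite{Ah}. Proposition
\ref{unique} is a standard argument for dominated splittings; compare
\cite{ABV,AB}.

\section{Precise statement of results}

Let $M$ be a closed connected Riemannian manifold with normalised volume $m$, and
let $f$ be a $C^2$ diffeomorphism preserving $m$. We assume throughout that $f$ is
\emph{non-uniformly Anosov}. This means that there is a continuous invariant
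splitting $TM=E^{cs}\oplus E^{cu}$ into non-trivial bundles such that
\[
\|Df^n|E^{cs}_x\|\,\|(Df^n|E^{cu}_x)^{-1}\|\le C\tau^n
\qquad (x\in M,\ n\ge0)
\]
for some $\tau<1$, and that almost everywhere the Lyapunov exponents are negative
on $E^{cs}$ and positive on $E^{cu}$. Put
\[
E=E^{cu},\qquad u=\dim E,\qquad J^n(x)=|\det Df^n|E_x|.
\]

For a $C^1$ immersed manifold $N$, we write $m_N$ and $d_N$ for its intrinsic
volume and distance. Topological notions on $N$ refer to its manifold topology.
We call $N$ an \emph{integral manifold} if it is connected, $u$-dimensional and
tangent to $E$. A \emph{disk} $D$ is a $C^1$ embedded closed $u$-ball, and
$|\partial D|$ is the $(u-1)$-volume of its boundary ($2$ if $u=1$). A
\emph{path} is a Lipschitz curve $c:[0,1]\to M$ tangent to $E$ almost everywhere.
The global unstable manifold of $x$ is
\[
W^u(x)=\Big\{y:\ \limsup_{n\to\infty}\tfrac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}.
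\]
We use the stable manifold theorem and absolute continuity in the following form.

\begin{thm}[Pesin \cite{P76,P77}; see also \cite{R,LY,BP}]\label{pesin}\
\begin{enumerate}
\item[(P1)] For $x$ in an invariant set $H$ of full measure, $W^u(x)$ is an
injectively $C^1$ immersed copy of $\R^u$, tangent to $E$. For any $C,\chi>0$, the
points $y$ with $d(f^{-n}x,f^{-n}y)\le Ce^{-\chi n}$ for all $n\ge0$ lie in a
compact subset of this manifold.
\item[(P2)] A Borel set $Z$ has $m(Z)=0$ if and only if $m_{W^u(x)}(Z)=0$ for
$m$-almost every $x$.
\end{enumerate}
\end{thm}

\begin{defn}\label{span}
A connected $C^1$ immersed manifold $N$ has \emph{span} $\delta$ around $x$ if its
closed balls about $x$ of radius less than $\delta$ are compact. We say that
$W^u(x)$ has \emph{essential span} $\delta$ if there is a $u$-dimensional $N$ of
span $\delta$ around $x$ whose $\delta$-ball about $x$ lies in $W^u(x)$ up to an
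$m_N$-null set. The span, or essential span, is \emph{infinite} if this holds for
every $\delta$.
\end{defn}

Thus infinite span means completeness.

\begin{rem}
In \cite[Definition 2.5]{A}, the absence of boundary within distance $\delta$ is
expressed by asking that the shells $\{\delta-\epsilon<d_N(x,\cdot)<\delta\}$ be
annuli. This cannot be meant literally for large $\delta$. Take a linear Anosov
map of $\mathbb T^3$ with $u=2$. Enlarge the metric greatly along $E$ on a small
ball, and shrink it along $E^{cs}$ to keep the volume. Every unstable leaf acquires
tall bumps, and some shells become disconnected. We therefore use Definition
\ref{span}.
\end{rem}

An \emph{ergodic component} is an invariant Borel set $A$ of positive measure on
which the normalised restriction $m_A$ of $m$ is ergodic. Changing $A$ by a null
set, we take it to be the set of points whose backward orbit equidistributes to
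$m_A$. Then $A$ is a union of sets $W^u(x)$. The manifolds $W^u(x)$ with
$x\in A\cap H$ are called \emph{leaves}.

\begin{defn}
The component $A$ is \emph{$cu$-inflatable} if, for some $k\ge1$,
\[
\int\log J^k\,dm_A>\log\sup_{x\in M}\|\wedge^{u-1}Df^k|E_x\|.
\]
\end{defn}

Write $\B_r$ for a Euclidean open ball of radius $r$ about the origin. A
\emph{box} is a relatively compact chart
$Q\cong\B_3\times\B_3\subset\R^u\times\R^{\dim M-u}$ in which each $E_x$ is the
graph of a linear map of norm at most $1$. Its \emph{core} is $\B_1\times\B_1$,
and $\pi$ is the projection to $\R^u$. Fix finitely many boxes whose cores cover
$M$. A \emph{perforated disk centred at $y$} is a $C^1$ graph through $y$, in a box
whose core contains $y$, over an open star-shaped subset of full measure of
$\pi y+\B_1$.

The integrability condition is the following.
\begin{enumerate}
\item[(I)] There is $\rho>0$ such that almost every $y\in A$ lies on an integral
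manifold of span $\rho$ around $y$.
\end{enumerate}

\begin{thm}[Main technical result]\label{main}
Let $A$ be a $cu$-inflatable ergodic component of $f$. For almost every $x\in A$,
the leaf $W=W^u(x)$ has the following properties.
\begin{enumerate}
\item[(a)] It contains a perforated disk centred at $x$, and one centred at
$m_W$-almost every point of $W$.
\item[(b)] If (I) holds, $W$ has infinite essential span. In fact, its metric
completion is a complete integral manifold in which $W$ is open and has full
measure.
\item[(c)] If $u\le2$, then $W$ has infinite span. Condition (I) is not assumed
here.
\end{enumerate}
\end{thm}

Two auxiliary results, proved in Section~\ref{sec:aux}, will be needed. Neither
uses inflatability.

\begin{prop}[First auxiliary result]\label{unique}
Let $y$ be a point of a leaf $W$. All sufficiently short paths starting at $y$ lie
in one compact subset of $W$. Consequently:
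\begin{enumerate}
\item[(i)] a path $c$ with $c(t)=y$ is, near time $t$, a continuous curve in the
manifold $W$;
\item[(ii)] an integral manifold through $y$ coincides with $W$ near $y$.
\end{enumerate}
\end{prop}

\begin{prop}[Second auxiliary result]\label{collar}
Let $u=2$, let $D$ be a disk tangent to $E$, and let $R>0$. There is a constant $C$
such that, for every $n\ge0$, the intrinsic $R$-neighbourhood of $\partial f^nD$
in $f^nD$ has area at most $C\sum_{j=0}^n|\partial f^jD|$.
\end{prop}

\subsection{The role of integrability}\label{sec:role}

Condition (I) is necessary for the conclusion of (b). Indeed, the $\delta$-ball in
Definition \ref{span} is tangent to $W^u(x)$ almost everywhere, hence to $E$
everywhere by continuity.

Condition (I) holds if $E$ is tangent to a foliation, as in the transitivity
theorem of \cite{A}. More generally, it holds if some $u$-dimensional foliation
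$\mathcal F$ has a continuous tangent bundle transverse to $E^{cs}$. By
domination, the tangent bundle of $f^n\mathcal F$ converges uniformly to $E$. So,
for large $n$, its leaf through a given point contains a graph of uniform size and
slope. A limit of these graphs, given by the Arzel\`a--Ascoli theorem, is an
integral manifold. (This argument is well known; compare \cite{BBI}.) A linear
foliation serves as $\mathcal F$ when $E^{cs}$ and $E^{cu}$ lie in constant cones
on a torus that meet only at the origin, as in \cite[Example 2.21]{A}.

The proof in \cite{A} makes two geometric assertions about manifolds tangent to
$E$. In Section 3.3 there, intrinsic balls of fixed radius are said to have
uniformly bounded volume. In Section 3.4, a connected component of an iterated
disk in a small cylinder is treated as a graph. Neither follows from continuity of
$E$.

\begin{example}
The surface
$\{(r\cos\theta,r\sin\theta,r^2\arctan\theta):0<r<1,\ \theta\in\R\}$
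has finite intrinsic diameter and infinite area. The surface
$\{(z^2,z^3):\epsilon<|z|<1\}\subset\mathbb C^2$ is connected and two-sheeted over
the first coordinate, although its inner boundary is arbitrarily short. In both
cases the tangent planes extend continuously to the closure, and hence to a
continuous plane field; in the second case one field serves for all $\epsilon$.
Products with Euclidean spaces give examples in higher dimensions.
\end{example}

These examples are not dynamical, so they do not disprove the statement in
\cite{A}. They show that branching has to be excluded by an argument.
Proposition \ref{collar} supplies one when $u=2$.

\section{Proof of the main technical result}

Let $\Lambda=\int\log J^1\,dm_A$, which is positive. By inflatability and
submultiplicativity, there is $\xi\in(0,\Lambda)$ with
$\sup_x\|\wedge^{u-1}Df^n|E_x\|=O(e^{n\xi})$. Hence every disk $D$ in a leaf
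satisfies
\begin{equation}\label{boundary}
|\partial f^nD|=O(e^{n\xi}).
\end{equation}

\subsection{A criterion for null sets}

\begin{lem}\label{null}
Let $B$ be a measurable set such that $m_{f^nD}(B)=O(e^{n\xi})$ for every disk $D$
in a leaf. Then $m(A\cap B)=0$.
\end{lem}

\begin{proof}
We may assume that $B$ is a Borel subset of $A$. Fix $\lambda\in(\xi,\Lambda)$ and
put
\[
Z_n=\{y:\ f^ny\in B,\ J^n(y)\ge e^{n\lambda}\},\qquad Z=\limsup_nZ_n\subset A.
\]
For a disk $D$ in a leaf, a change of variables gives
\[
m_D(Z_n)\le e^{-n\lambda}\,m_{f^nD}(B)=O(e^{-n(\lambda-\xi)}).
\]
By Borel--Cantelli, $m_D(Z)=0$. Each leaf is a countable union of disks, so
$m(Z)=0$ by (P2). But almost every point of $B$ belongs to $Z$, by the theorems of
Birkhoff and Poincar\'e.
\end{proof}

Say that a path $c$ \emph{escapes} if $c(1)\notin W^u(c(0))$. We shall apply the
lemma to sets of starting points of escaping paths. These sets, and their versions
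with a parameter, are projections of Borel sets of paths. They are therefore
analytic, and measurable for every Borel measure. The estimates rest on one fact:
\begin{equation}\label{exit}
\begin{gathered}
\text{an escaping path that starts in a disk $D$ of a leaf}\\
\text{runs inside $D$ until it meets $\partial D$.}
\end{gathered}
\end{equation}
Indeed, let $t$ be the largest time with $c([0,t])\subset D$. Then $t<1$, and by
Proposition \ref{unique}(i) the point $c(t)$ is not interior to $D$.

\subsection{Perforated disks}

For a box $Q$ and a unit vector $e\in\R^u$, let $B_{Q,e}$ be the set of starting
points of escaping paths in $Q$ that project to straight segments of direction
$e$.

\begin{lem}\label{lines}
$m(A\cap B_{Q,e})=0$.
\end{lem}

\begin{proof}
Let $D$ be a disk in a leaf $W$. On the open subset $W\cap Q$ of $W$, the map $\pi$
is a local diffeomorphism with uniformly bounded distortion. For
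$z\in\partial D\cap Q$ and $t\in[0,6]$, lift the segment from $\pi z$ to
$\pi z-te$ to $W\cap Q$, starting at $z$. When the lift exists it is unique; call
its endpoint $\Phi(z,t)$. The map $\Phi$ is $C^1$ on a relatively open set, and its
Jacobian is uniformly bounded because $\pi\Phi(z,t)=\pi z-te$. By \eqref{exit}, its
image contains $B_{Q,e}\cap D$. Therefore
\[
m_D(B_{Q,e})\le C|\partial D|,
\]
with $C$ independent of $D$. Apply this to $f^nD$, and use \eqref{boundary} and
Lemma \ref{null}.
\end{proof}

Call a point \emph{good} if, for each of our boxes $Q$, it lies outside $B_{Q,e}$
for almost every $e$. By Lemma \ref{lines} and Fubini's theorem, almost every point
of $A$ is good. By (P2), so is $m_W$-almost every point of almost every leaf $W$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $y\in W$ be a good point in the core of $Q$. Let $S$ be the set of
$p\in\pi y+\B_1$ such that the segment $[\pi y,p]$ lifts to $W$ starting at $y$.
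Since $\pi$ is a local diffeomorphism, $S$ is open and star-shaped, and the
endpoints of the lifts form a $C^1$ graph over $S$.

If $p\notin S$, the maximal partial lift is Lipschitz and stays in
$\B_2\times\B_2$, so it has a limit point in $Q$. This point is not in $W$, for
otherwise Proposition \ref{unique}(i) would extend the lift. Hence $y\in B_{Q,e}$,
where $e$ is the direction of $p-\pi y$. As $y$ is good, $S$ has full measure.
\end{proof}

\subsection{Construction of essential unstable manifolds}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Lift radial segments to the integral manifolds provided by (I). This gives
$r\in(0,1)$ such that almost every $y\in A$ lies on an integral manifold $V_y$
which, in a box whose core contains $y$, is a graph over all of $\pi y+\B_r$. By
(P2), in almost every leaf $W$ the good points having such a graph are dense. Let
$y$ be one of them, put $V=V_y$, and let $N$ be the metric completion of $W$.

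\emph{The graph $V$ embeds in $N$.} By Proposition \ref{unique}(ii), the set
$V'=V\cap W$ is open in both $V$ and $W$. Let $z\in V'$ be good. For almost every
$z'\in V$, no initial piece of the path in $V$ over $[\pi z,\pi z']$ escapes, so
that path lies in $W$. It follows that $V'$ has full measure in $V$, and that
\[
d_W(z,z')\le C|\pi z-\pi z'|.
\]
By density, this inequality holds for all $z,z'\in V'$. The reverse inequality,
with another constant, follows from $d_W\ge d$. So the inclusion $V'\to W$ extends
to a bi-Lipschitz embedding $V\to N$, with uniform constants.

\emph{Its image contains a ball of uniform radius about $y$.} Choose $r'>0$,
independent of $y$, so that paths from $y$ of length less than $r'$ stay in the box
and project into $\pi y+\B_{r/2}$. Consider such a path lying in $W$. The set of
times at which it belongs to $V$ is open, because $V'$ is open in $W$. It is also
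closed, because the part of $V$ over $\pi y+\overline\B_{r/2}$ is compact. So the
path stays in that compact part. Taking closures, the image of $V$ contains the
$r'$-ball of $N$ about $y$.

These balls cover $N$. The map $N\to M$ extending the inclusion of $W$ is a
uniformly bi-Lipschitz map from each ball onto an open subset of the corresponding
$V_y$. Thus $N$ is an integral manifold, and $W$ is an open subset of full measure.
The Riemannian distance on $N$ defines the topology of the completion and is at
least a constant multiple of its distance. Hence $N$ is complete.
\end{proof}

\subsection{Full unstable manifolds}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $B_R$ be the set of starting points of escaping paths of length at most $R$.
By \eqref{exit}, $B_R\cap f^nD$ lies in the $R$-neighbourhood of $\partial f^nD$ in
$f^nD$. If $u=1$, this neighbourhood has length at most $2R$. If $u=2$, it has area
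$O(e^{n\xi})$, by Proposition \ref{collar} and \eqref{boundary}. So
$m(A\cap B_R)=0$ for every $R$, by Lemma \ref{null}, and no escaping path starts at
a typical $x\in A$.

Given a Cauchy sequence in $W=W^u(x)$, there is a curve of finite length in $W$
that starts at $x$ and runs through a subsequence. Together with its limit in $M$,
it is a path, and this path does not escape. By Proposition \ref{unique}(i), the
subsequence converges in $W$. So $W$ is complete.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Proposition \ref{unique}]
By the subadditive ergodic theorem, there is $k$ such that the continuous function
$\phi(z)=\frac1k\log\|Df^{-k}|E_z\|$ has $\int\phi\,dm_A=-3\chi<0$. Split $[0,n)$
into blocks of length $k$ and average over the $k$ possible offsets. This gives
\[
\|Df^{-n}|E_z\|\le C\exp\sum_{j<n}\phi(f^{-j}z)\qquad(z\in M,\ n\ge0).
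\]
Since $y\in A$, we have $\sum_{j<n}\phi(f^{-j}y)\le C_y-2\chi n$ for all $n\ge0$.
Put $K=Ce^{C_y}\ge1$, and choose $\eta>0$ so that $\phi$ varies by at most $\chi$
over distances at most $\eta$.

Let $c$ be a path from $y$ of length at most $\eta/K$. If $f^{-j}c$ has length at
most $\eta$ for all $j<n$, then $\|Df^{-n}|E\|\le Ke^{-\chi n}$ along $c$. By
induction, $f^{-n}c$ has length at most $\eta e^{-\chi n}$ for every $n$. By (P1)
and the triangle inequality, all such paths lie in one compact subset of $W$. On
that subset the topologies of $W$ and $M$ agree. This gives (i) and, by invariance
of domain, (ii).
\end{proof}

For the second auxiliary result we need a classical inequality for parallel
curves.

\begin{thm}[Fiala \cite{F}, Hartman \cite{H}; see {\cite[Section 3.2]{KL}}]
\label{fiala}
Let $\Delta$ be a smooth Riemannian closed $2$-disk with Gauss curvature $K$. Put
$\Delta_t=\{d(\cdot,\partial\Delta)>t\}$, and let $a(t)$ be the area of
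$\Delta\setminus\Delta_t$. Then $a$ is absolutely continuous. For almost every $t$
below the inradius, $\partial\Delta_t$ is piecewise smooth of length $a'(t)$, and
\[
a'(t)\le|\partial\Delta|+\int_0^t\Big(\int_{\Delta_s}K\,dA\Big)\,ds .
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{collar}]
Pass to the double cover that orients $E$, to which $f$ and $D$ lift. We may then
assume that $E$ is oriented and that $Df$ preserves its orientation. Choose a
smooth plane field $F$ close to $E$, and let $P:TM\to F$ be the orthogonal
projection. Let $\nabla$ be a metric connection on $F$, with curvature $2$-form
$\omega$.

The form $\omega/2\pi$ represents the Euler class of $F\cong E$, and $f$ preserves
this class. So $f^*\omega-\omega=d\beta$ for some $C^1$ one-form $\beta$, and
Stokes' theorem gives
\[
\Big|\int_{f^nD}\omega\Big|\le\Big|\int_D\omega\Big|
+C\sum_{j<n}|\partial f^jD|.
\]
It is therefore enough to prove that, for every disk $\Delta$ tangent to $E$, the
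$R$-neighbourhood of $\partial\Delta$ has area at most
\begin{equation}\label{goal}
C_R\Big(|\partial\Delta|+\Big|\int_\Delta\omega\Big|\Big),
\end{equation}
where $C_R$ does not depend on $\Delta$. As $R$ is arbitrary, $C^1$ approximation
reduces this to smooth disks whose tangent planes are close to $E$. We may also
replace the metric on $\Delta$ by the uniformly comparable metric $|Pv|$.

Now $P$ identifies $T\Delta$ isometrically with $F|\Delta$, so $\nabla$ becomes a
metric connection on $\Delta$. Its torsion is the restriction of the smooth form
$d^\nabla P$ on $M$, and is thus bounded independently of $\Delta$. The difference
between a metric connection and the Levi-Civita connection is a fixed linear
function of the torsion. Hence
\[
K\,dA=\omega+d\sigma\quad\text{on }\Delta,
\]
for a one-form $\sigma$ bounded independently of $\Delta$. By Stokes' theorem, for
almost every $s$,
\[
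\int_{\Delta_s}K\,dA\le\Big|\int_\Delta\omega\Big|+Ca(s)+Ca'(s).
\]
Theorem \ref{fiala} now gives, for almost every $t\le R$,
\[
a'(t)\le|\partial\Delta|+R\Big|\int_\Delta\omega\Big|+C(R+1)\,a(t).
\]
(Beyond the inradius this is trivial, since $a'=0$ there.) As $a(0)=0$, Gronwall's
inequality yields \eqref{goal}.
\end{proof}

\end{document}
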